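# A short proof that theta constants embed the Satake compactification of level (4,8) in genus 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitag and Salvati Manni proved that the 36 even theta constants embed the Satake compactification of $\mathcal H_3/\Gamma_3(4,8)$ in $\mathbb P^{35}$. We give a short proof. Selling's reduction of quadratic forms replaces their case analysis, one vanishing of $H^1$ replaces their computations with elliptic functions, and the chain rule replaces their Hilbert–Samuel estimates.

## 1. Introduction

A prime denotes the transpose, and $Z[v]=v'Zv$. Let $\mathcal H_g$ be the Siegel upper half-space. The group $\Gamma_g(4,8)$ consists of the matrices $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in \mathrm{Sp}_{2g}(\mathbb Z)$ that are congruent to $1$ mod $4$ and for which $AB'$ and $CD'$ have diagonals divisible by $8$. Let $X_g$ be the Satake compactification of $\mathcal H_g/\Gamma_g(4,8)$. The series

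$$f_a(Z)=\sum_{\nu\equiv a \bmod 4}\exp(\pi i Z[\nu]/4),\qquad a\in(\mathbb Z/4)^g/\pm1,$$

span the same space as the classical even theta constants. They define the theta map $\mathrm{Th}$ from $X_g$ to projective space, with image $\operatorname{Proj}\mathbb C[f_a]$.

**Theorem** (Freitag–Salvati Manni [FSM]). *The map $\mathrm{Th}:X_3\to\mathbb P^{35}$ is biholomorphic onto its image. In particular, the image is normal.*

### Previous results

By work of Igusa and Mumford, $\mathrm{Th}$ is injective for every $g$ and is an embedding away from the boundary. Igusa showed that it embeds all of $X_g$ for $g\le2$ [Ig2], but not for $g\ge6$ [Ig5].

The only proof for $g=3$ that I know is the one in [FSM]. I keep its general plan, which is to filter the Fourier–Jacobi expansions at a boundary point and match leading terms with products of theta constants.

### What is new

The contribution is a simpler proof. Each of the three technical parts of [FSM] is replaced by one short lemma. Section numbers refer to the arXiv version.

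1. In §§2–4 of [FSM], "optimal decompositions" of quadratic forms are constructed by a long case analysis of Minkowski-reduced forms. Lemma 1 uses Selling's reduction instead. The vectors involved become edges of a graph, and one argument handles all forms.
2. In §6 of [FSM], a multiplication map is proved surjective by explicit calculations with the Weierstrass function. Lemma 2 deduces this from the inequality $|w_1+w_2+w_3|^2\le3\sum|w_i|^2$.
3. In §1 of [FSM], two completions of the local ring are compared using Poincaré series, Hilbert–Samuel estimates and an asymptotic count due to Knöller. We need only an injectivity statement, Lemma 3, which follows from the chain rule.

No result of [FSM] is used.

### Classical results used

**(A)** For every $g$, the map $\mathrm{Th}$ is holomorphic and injective on $X_g$, and it is an immersion on $\mathcal H_g$, where $\Gamma_g(4,8)$ acts freely. It is equivariant for $\mathrm{Sp}_{2g}(\mathbb Z)$, which acts on the target by projective transformations [Ig1, Ig4, Ig5, Mu]. This is also the starting point of [FSM].

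**(B)** The space $X_g$ is a normal projective variety, with the topology recalled in §4 [BB; Fr, Ch. II]. Its completed local rings are therefore integral domains, by Zariski's theorem [ZS, Ch. VIII, §13].

**(C)** If $L$ is the fourth power of an ample line bundle on an abelian variety, then $H^0(L)^{\otimes p}\to H^0(L^p)$ is surjective for all $p\geq 0$ [BL, §7.3].

**(D)** A line bundle on an abelian variety has $H^1=0$ if its Hermitian form is positive definite [BL, Ch. 3].

### Notation

Fix $r\in\{1,2,3\}$ and put $h=3-r$. Let $\mathcal T$ be the set of positive semidefinite integral symmetric $r\times r$ matrices. The group

$$G=\{U\in \mathrm{GL}_r(\mathbb Z):U\equiv1\bmod 4\}$$

acts on $\mathcal T$ by $T\mapsto UTU'$.

## 2. Quadratic forms

A *superbase* is a family $v_0,\dots,v_r$ that generates $\mathbb Z^r$ and has sum zero. For $T\in\mathcal T$ put $p_{ij}=-v_i'Tv_j$. Expanding $T[\sum v_i]=0$ gives $\frac12\sum_iT[v_i]=\sum_{i<j}p_{ij}$, so this number is a nonnegative integer. Define

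$$\lambda(T)=\min_{\text{superbases}}\ \tfrac12\sum_{i=0}^r T[v_i].$$

The function $\lambda$ is $\mathrm{GL}_r(\mathbb Z)$-invariant, is positive for $T\neq0$, and satisfies $\lambda(S+T)\ge\lambda(S)+\lambda(T)$.

A superbase identifies $\mathbb Z^r$ with the lattice of vectors of sum zero in $\mathbb Z^{r+1}$, by $b\mapsto(b'v_0,\dots,b'v_r)$. Its *roots* are the vectors $b_{ij}$ that correspond to $e_i-e_j$ for $i\ne j$. Roots have two properties.

**(R1)** For $0\ne b\in\mathbb Z^r$ we have $\frac12\sum_l(b'v_l)^2\ge1$, with equality exactly when $b$ is a root.

**(R2)** A linearly independent family of roots extends to a basis of $\mathbb Z^r$. Every root in its span is a combination of its members with coefficients $0,\pm1$.

The first is clear. For the second, view $b_{ij}$ as an oriented edge of the complete graph on $\{0,\dots,r\}$. An independent family contains no cycle, so it extends to a spanning tree. Every root is the signed sum of the tree edges along the path joining its endpoints. Since the roots generate the lattice, both assertions follow.

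**Lemma 1.** *Let $T\in\mathcal T$ and $n=\lambda(T)$.*

*(a) We have $T=b_1b_1'+\dots+b_nb_n'$, where the $b_i$ are roots of a superbase that attains $\lambda(T)$.*

*(b) Suppose that $c_i\equiv b_i \bmod 4$ for all $i$, and that $S=\sum c_ic_i'$ satisfies $\lambda(S)\le n$. Then $S$ lies in the $G$-orbit of $T$. If $S=T$, then $c_i=b_i$ for all $i$.*

*Proof.* (a) This is Selling's argument [Se, CS]. Take a superbase that attains $\lambda(T)$. We claim that $p_{ij}\ge0$ for $i\neq j$. This is clear for $r=1$. For $r=2$ and $r=3$, passing to the superbase

$$(-v_0,\ v_1,\ v_2+2v_0),\qquad\text{respectively}\qquad(-v_0,\ v_1,\ v_2+v_0,\ v_3+v_0),$$

changes $\frac12\sum T[v_i]$ by $2p_{01}$, respectively $p_{01}$. So $p_{01}\ge0$, and the claim follows by symmetry. Now

$$T=\sum_{i<j}p_{ij}\,b_{ij}b_{ij}',$$

because the two bilinear forms agree on all pairs $(v_i,v_j)$ with $i\ne j$. Finally, $\sum_{i<j} p_{ij}=n$.

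(b) Roots are primitive, so the $c_i$ are nonzero. Take a superbase that attains $\lambda(S)$. Since $\lambda(S)\le n$, property (R1) shows that every $c_i$ is a root of it.

If $S=T$, we may take the superbase from (a). Then $c_i'v_l$ and $b_i'v_l$ lie in $\{0,\pm1\}$ and are congruent mod $4$. Hence $c_i=b_i$.

In general, (R2) shows that roots of a superbase are independent over $\mathbb Q$ exactly when they are independent mod $2$. After renumbering, we may therefore assume that $b_1,\dots,b_s$ and $c_1,\dots,c_s$ are both maximal independent subfamilies. Both extend to bases, so some $U_0\in\mathrm{GL}_r(\mathbb Z)$ satisfies $U_0b_i=c_i$ for $i\le s$. For $j>s$, the coefficients of $b_j$ and of $c_j$ in these subfamilies lie in $\{0,\pm1\}$ and are congruent mod $4$, so they are equal. Thus $U_0b_j=c_j$ for all $j$.

It remains to move $U_0$ into $G$. In a basis beginning with $b_1,\dots,b_s$, we have $U_0\equiv\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ mod $4$. The reduction $\mathrm{GL}_{r-s}(\mathbb Z)\to\mathrm{GL}_{r-s}(\mathbb Z/4)$ is surjective, because this holds for $\mathrm{SL}$ and $(\mathbb Z/4)^\times=\{\pm1\}$. So there is $U_1\in\mathrm{GL}_r(\mathbb Z)$ that is congruent to $U_0$ mod $4$ and fixes $b_1,\dots,b_s$. Then $U=U_0U_1^{-1}$ lies in $G$, and $S=UTU'$. ∎

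All superbases are equivalent under $\mathrm{GL}_r(\mathbb Z)$, and $G$ has finite index in that group. So (a) also shows that **only finitely many $G$-orbits have a given value of $\lambda$**.

## 3. Products of theta functions

For $\tau\in\mathcal H_h$ and $T\in\mathcal T$, let $J_T(\tau)$ be the space of entire functions $\phi$ of $z\in\mathbb C^{h\times r}$ such that

$$\phi(z+\tau m+m_0)=\exp\bigl(-4\pi i\operatorname{tr}\bigl(T(m'\tau m+2m'z)\bigr)\bigr)\,\phi(z)\qquad(m,m_0\in\mathbb Z^{h\times r}).\tag{1}$$

This is the space of sections of a line bundle $L_T$ on $A^r$, where $A=\mathbb C^h/(\mathbb Z^h+\tau\mathbb Z^h)$. Let $L$ be the fourth power of the standard theta bundle on $A$. The space $H^0(A,L)$ has the usual basis

$$\vartheta_a(\tau,w)=\sum_{\nu\equiv a \bmod 4}\exp(\pi i\tau[\nu]/4+2\pi i\nu'w),\qquad a\in(\mathbb Z/4)^h.$$

Formula (1) shows that $L_{S+T}=L_S\otimes L_T$, and that $L_{bb'}$ is the pullback of $L$ under $z\mapsto zb$. When $h=0$, the variables $\tau,z$ are absent, $J_T=\mathbb C$ and $\vartheta_a=1$.

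**Lemma 2.** *Write $T=\sum_{i=1}^nb_ib_i'$ as in Lemma 1(a). Then the products $\prod_{i=1}^n\vartheta_{a_i}(\tau,zb_i)$ span $J_T(\tau)$.*

*Proof.* For $r=3$ there is nothing to prove. Since $\vartheta_a(\tau,-w)=\vartheta_{-a}(\tau,w)$, the signs of the $b_i$ do not matter. So for $r=1$ the statement is (C).

Let $r=2$, so that $A$ is an elliptic curve. Up to sign, the roots are $b_{01},b_{12},b_{20}$. Let $n_1,n_2,n_3$ be their multiplicities among the $b_i$. These three roots have sum zero, and any two of them form a basis. Hence $z\mapsto(zb_{01},zb_{12},zb_{20})$ identifies $A^2$ with the divisor

$$D=\{w_1+w_2+w_3=0\}\subset A^3.$$

It identifies $L_T$ with the restriction of $M=L^{n_1}\boxtimes L^{n_2}\boxtimes L^{n_3}$. By (C) and the Künneth formula, our products span the image of the restriction map

$$H^0(A^3,M)\longrightarrow H^0(D,M|_D).$$

If some $n_j=0$, this map is surjective because $D$ projects isomorphically onto the other two factors. Otherwise, the Hermitian form of $M(-D)$ is $(\operatorname{Im}\tau)^{-1}$ times

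$$4\sum_{j=1}^3n_j|w_j|^2-|w_1+w_2+w_3|^2\ \ge\ \sum_{j=1}^3|w_j|^2.$$

Then $H^1(A^3,M(-D))=0$ by (D), and the restriction map is again surjective. ∎

## 4. Expansions at a boundary point

Write

$$Z=\begin{pmatrix}\tau&4z\\4z'&W\end{pmatrix}\in\mathcal H_3,\qquad \tau\in\mathcal H_h,\qquad q^T=\exp\bigl(\pi i\operatorname{tr}(TW)/4\bigr).$$

Every boundary point of $X_3$ is equivalent under $\mathrm{Sp}_6(\mathbb Z)$ to a point

$$x=\lim_{\eta\to+\infty}\begin{pmatrix}\tau_0&0\\0&i\eta 1_r\end{pmatrix}$$

for some $r$ and some $\tau_0\in\mathcal H_h$. Fix such an $x$. Let $(\mathcal O,\mathfrak m)$ be its analytic local ring, and let $\widehat{\mathcal O}$ be the $\mathfrak m$-adic completion.

### Fourier–Jacobi expansions

We recall the standard expansion of a germ (compare [Ig3]). In the Satake topology, every neighbourhood of $x$ contains the image of a domain

$$\Omega=\bigl\{Z:\ \tau\in N,\ \ \bigl(\operatorname{Im}W-(\operatorname{Im}\tau)^{-1}[4\operatorname{Im}z]\bigr)[v]>C\ \text{ for all }0\ne v\in\mathbb Z^r\bigr\},$$

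where $N$ is a small ball about $\tau_0$ and $C$ is large. A germ $f\in\mathcal O$ thus gives a bounded holomorphic function on some $\Omega$. This function is invariant under the following substitutions, which come from $\Gamma_3(4,8)$ and preserve $\Omega$:

- $W\mapsto W+4B$, with $B$ integral and symmetric with even diagonal;
- $z\mapsto z+m_0$, with $m_0$ integral;
- $Z\mapsto V'ZV$, where $V=\left(\begin{smallmatrix}1&4m\\0&U\end{smallmatrix}\right)$ with $m$ integral and $U\in G$.

The first invariance gives a Fourier expansion $f=\sum_T\phi_T(\tau,z)q^T$ over integral symmetric $T$, with $\phi_T$ holomorphic on $N\times\mathbb C^{h\times r}$. Since $f$ is bounded, only $T\in\mathcal T$ occur. The other two invariances give

$$\phi_T(\tau,\cdot)\in J_T(\tau),\qquad \phi_{UTU'}(\tau,z)=\phi_T(\tau,zU)\quad(U\in G).\tag{2}$$

In particular, $\phi_0$ does not depend on $z$, and $f(x)=\phi_0(\tau_0)$.

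Directly from the definition, the theta constants have the expansions

$$f_{(a,b)}=\sum_{c\equiv b\bmod4}\vartheta_a(\tau,zc)\,q^{cc'}\qquad(a\in\mathbb Z^h,\ b\in\mathbb Z^r).\tag{3}$$

### Formal expansions

Let $t=(t_1,\dots,t_d)$ be the independent entries of $\tau-\tau_0$, where $d=h(h+1)/2$. Let $F$ be the ring of all formal series

$$\sum_{\mu\in\mathbb Z_{\ge0}^d,\ T\in\mathcal T}\phi_{\mu,T}(z)\,t^\mu q^T$$

with entire coefficients $\phi_{\mu,T}$. Multiplication is well defined because only finitely many indices have a given value of $|\mu|+\operatorname{tr}T$. Order the indices by this value, breaking ties lexicographically. Comparing lowest terms then shows that $F$ is an integral domain.

Call $|\mu|+\lambda(T)$ the *weight* of the index $(\mu,T)$. Let $F_k$ consist of the series with no terms of weight less than $k$. Then

$$F_kF_l\subset F_{k+l},\qquad F=\varprojlim F/F_k.$$

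Expanding each $\phi_T$ in powers of $t$ embeds $\mathcal O$ in $F$, and $\mathfrak m=\mathcal O\cap F_1$. Hence $\mathfrak m^k\subset F_k$, and the embedding extends to a homomorphism $\widehat{\mathcal O}\to F$.

**Lemma 3.** *The homomorphism $\widehat{\mathcal O}\to F$ is injective.*

This is a version of the elementary inequality "generic rank $\le$ formal rank" of local analytic geometry; see [BCR] for that setting.

*Proof.* Choose a system of parameters $y_1,\dots,y_6\in\mathfrak m$. The map $y=(y_1,\dots,y_6)$ is finite near $x$, so it has discrete fibres on a suitable $\Omega$. Let $\xi_1,\dots,\xi_6$ be the independent entries of $t,z,W$. The Jacobian $\det(\partial y_i/\partial\xi_j)$ is not identically zero on $\Omega$, so its expansion in $F$ is nonzero.

The ring $\widehat{\mathcal O}$ is a finite extension of $\mathbb C[[y]]$, and it is a domain by (B). So every nonzero ideal of $\widehat{\mathcal O}$ contains a nonzero element of $\mathbb C[[y]]$. If the lemma fails, there is therefore a nonzero formal power series $P$ with $P(y)=0$ in $F$. Choose $P$ of least order. This order is positive because $y_i\in F_1$.

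The derivations $\partial/\partial\xi_j$ act termwise on $F$ and map $F_k$ into $F_{k-1}$. So the chain rule applies to $P(y)$ and gives

$$\sum_{i=1}^6(\partial_iP)(y)\,\frac{\partial y_i}{\partial\xi_j}=0\qquad(j=1,\dots,6).$$

Since $F$ is a domain and the Jacobian is nonzero, $(\partial_iP)(y)=0$ for all $i$. But some $\partial_iP$ is nonzero and has smaller order than $P$, a contradiction. ∎

## 5. Proof of the theorem

The space $X_3$ is compact. By (A), it therefore suffices to prove that $\mathrm{Th}$ is a local embedding at the point $x$ of §4. For this it suffices to show that the pullbacks of affine coordinates centred at $\mathrm{Th}(x)$ span $\mathfrak m/\mathfrak m^2$.

### Coordinates

We regard linear combinations of theta constants both as linear forms on $\mathbb P^{35}$ and, through (3), as elements of $F$. Such a form vanishes at $\mathrm{Th}(x)$ exactly when it lies in $F_1$.

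If $0\neq c\equiv0\bmod4$, then $\lambda(cc')\ge16$. So (3) gives $f_{(a,0)}\equiv f_a(\tau)\bmod F_2$, where $f_a(\tau)$ is the theta constant of genus $h$. By the immersion statement of (A) in genus $h$, the first-order Taylor polynomials of the $f_a(\tau)$ at $\tau_0$ span all polynomials of degree at most $1$ in $t$. Hence there are linear forms $\ell_0,\dots,\ell_d$ with

$$\ell_0\equiv1,\qquad \ell_j\equiv t_j\quad(1\le j\le d)\qquad \bmod F_2 .$$

For $h=0$ we simply take $\ell_0=f_0$.

Let $u_1,\dots,u_{35}\in\mathfrak m$ be the pullbacks of affine coordinates centred at $\mathrm{Th}(x)$ on the chart $\ell_0\neq0$. If $\ell$ is a linear form in $F_1$, then $\ell/\ell_0$ is a linear combination of the $u_i$.

### Matching leading terms

**Claim.** *For every $k\ge1$ and $f\in\mathcal O\cap F_k$, there is a homogeneous polynomial $P_k$ of degree $k$ with $f-P_k(u)\in F_{k+1}$.*

Fix an index $(\mu,T)$ of weight $k$. Since $f\in F_k$, the Taylor series of its coefficient $\phi_T(\tau,z)$ has no terms of degree less than $|\mu|$ in $t$. Comparing the coefficients of $t^\mu$ in the transformation law (1) for $\phi_T$ therefore gives

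$$\phi_{\mu,T}\in J_T(\tau_0).$$

Write $T=\sum_{i=1}^nb_ib_i'$ as in Lemma 1(a), so that $|\mu|+n=k$. For $a_1,\dots,a_n\in(\mathbb Z/4)^h$, consider

$$Q=\ell_0^{-k}\,\ell_1^{\mu_1}\cdots\ell_d^{\mu_d}\,\prod_{i=1}^nf_{(a_i,b_i)}.$$

The $k$ linear forms in the numerator lie in $F_1$, so $Q$ is a homogeneous polynomial of degree $k$ in $u$. By (3),

$$Q\equiv t^\mu\sum_{c_i\equiv b_i \bmod 4}\ \prod_{i=1}^n\vartheta_{a_i}(\tau_0,zc_i)\ q^{\,c_1c_1'+\dots+c_nc_n'}\qquad\bmod F_{k+1}.$$

Lemma 1(b) now gives two facts:

- every term of weight $k$ in $Q$ has an index $(\mu,S)$ with $S$ in the $G$-orbit of $T$;
- the coefficient of $t^\mu q^T$ in $Q$ is exactly $\prod_i\vartheta_{a_i}(\tau_0,zb_i)$.

By Lemma 2, some linear combination of these $Q$ has coefficient $\phi_{\mu,T}$ at $t^\mu q^T$.

Choose such a combination for one representative $(\mu,T)$ of each of the finitely many $G$-orbits of indices of weight $k$, and let $P_k(u)$ be their sum. Then $f-P_k(u)$ lies in $\mathcal O\cap F_k$, and its coefficient at every representative is zero. By (2), all its coefficients of weight $k$ are zero. This proves the claim.

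### Conclusion

Let $f\in\mathfrak m$. Applying the claim repeatedly gives homogeneous polynomials $P_k$ of degree $k$ such that

$$f=P_1(u)+P_2(u)+\cdots\qquad\text{in }F.$$

Since $P_k(u)\in\mathfrak m^k$, the series also converges in $\widehat{\mathcal O}$. By Lemma 3, its sum there is $f$. Hence

$$f-P_1(u)\in\mathfrak m^2\widehat{\mathcal O}\cap\mathcal O=\mathfrak m^2 .$$

So the $u_i$ span $\mathfrak m/\mathfrak m^2$, and the theorem is proved. ∎
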